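# Minimal Orlicz Sequence Spaces Need Not Be Prime

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Lindenstrauss and Tzafriri asked whether the sequence space of a minimal Orlicz function must be prime. We show that the answer is no. In fact, every reflexive Orlicz sequence space is complemented in a minimal one with the same Boyd indices. In the opposite direction, we find a class of minimal functions, again with arbitrary Boyd indices in $(1,\infty)$, for which every infinite dimensional complemented subspace contains a complemented copy of the whole space.

## 1. INTRODUCTION

Montgomery-Smith (1994) used a function that switches back and forth between $t^p$ and $t^q$ to show that the indices of the defining functions do not determine the Boyd indices of an Orlicz–Lorentz space. The pattern of the switching also matters. Functions of this kind are the basic examples in the isomorphic theory of Orlicz sequence spaces as well. Here we study the effect of the pattern on projections.

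A Banach space is *prime* if it is isomorphic to each of its infinite dimensional complemented subspaces. Pełczyński (1960) proved that $\ell_p$ is prime for $1\le p<\infty$. Lindenstrauss and Tzafriri (1972) introduced *minimal* Orlicz functions, and showed that every reflexive Orlicz sequence space has a complemented subspace $\ell_M$ with $M$ minimal. So a prime reflexive Orlicz sequence space is isomorphic to a minimal one. They asked for the converse (Lindenstrauss and Tzafriri (1977), Problem 4.b.8): *if $M$ is minimal, is $\ell_M$ prime?*

The evidence was favorable. If $M$ is minimal, then $\ell_N$ is isomorphic to $\ell_M$ whenever $N$ is a limit of normalized dilates of $M$, and there are minimal spaces with no complemented $\ell_p$. On the other hand, Kalton (1977) found an Orlicz space with a complemented $\ell_p$ that does not come from such a limit. Hernández and Rodríguez-Salinas (1988, 1989) developed both kinds of example. Recent necessary conditions for complementation are in Ansorena and Bello (2025). To our knowledge the problem has remained open.

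We first give a test for complementation. With it we show that every reflexive Orlicz sequence space is complemented in a minimal one having the same Boyd indices (Theorem 4.1), which solves the problem. A single minimal space can even contain complemented copies of $\ell_r$ for all $r$ between its Boyd indices. Finally we show that the expectation of Lindenstrauss and Tzafriri is correct, up to a Schroeder–Bernstein question that we leave open, when the pattern has low complexity and oscillates enough (Theorems 5.1 and 5.2).

## 2. DEFINITIONS

Scalars may be real or complex, and logarithms are to base 2. We refer to Lindenstrauss and Tzafriri (1977), Chapter 4, for standard facts.

**DEFINITION.** For an Orlicz function $M$, put $\rho_M(x)=\sum_s M(|x(s)|)$, and let $\ell_M$ be the associated sequence space. With $g(i)=-\log M(2^{-i})$, the *indices* of $M$ are
$$p=\lim_{j\to\infty}\ \inf_{i\ge0}\frac{g(i+j)-g(i)}{j},\qquad q=\lim_{j\to\infty}\ \sup_{i\ge0}\frac{g(i+j)-g(i)}{j}.$$

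These are the Matuszewska–Orlicz indices at zero, and they equal the Boyd indices of $\ell_M$ (Boyd, 1971). The space $\ell_M$ is reflexive exactly when $1<p\le q<\infty$. In that case $\ell_r$ embeds in $\ell_M$ if and only if $p\le r\le q$ (Lindenstrauss and Tzafriri (1977), Theorem 4.a.9).

**DEFINITION.** Suppose that $M(1)=1$. Write $M_\lambda(t)=M(\lambda t)/M(\lambda)$, and let $E_{M,1}$ be the closure of $\{M_\lambda:0<\lambda\le1\}$ in $C[0,1]$. Then $M$ is *minimal* if $M\in E_{N,1}$ for every $N\in E_{M,1}$.

**DEFINITION.** An *exponent sequence* is a sequence $\eta=(\eta_i)_{i\ge1}$ with terms in some interval $[a,b]$, where $1<a\le b<\infty$. A *factor* of $\eta$ is a finite word of consecutive terms. We call $\eta$ *uniformly recurrent* if each factor occurs in every sufficiently long factor.

For a word or sequence $u$, let $S_k(u)$ be the sum of its first $k$ terms, and let $\sigma u$ be $u$ with its first term deleted. The sum of a finite word is $S(u)$. Define $M_\eta$ by
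$$M_\eta(2^{-i}t)=2^{-S_i(\eta)}\,t^{\eta_{i+1}}\qquad(i\ge0,\ \tfrac12\le t\le1),$$
with $M_\eta(0)=0$ and $M_\eta(t)=t^a$ for $t\ge1$.

The function $M=M_\eta$ satisfies
$$\lambda^bM(t)\le M(\lambda t)\le\lambda^aM(t)\qquad(0<\lambda\le1).$$
Hence it is within constant factors of the convex function $\hat M(t)=c\int_0^tM(s)\,ds/s$, where $c$ is chosen so that $\hat M(1)=1$. We use the Luxemburg norm of $\hat M$ and the modular of $M$. The modular is bounded on the unit ball, and
$$\|x\|\le C\max\{\rho_M(x)^{1/a},\rho_M(x)^{1/b}\}.\tag{2.1}$$

Every reflexive Orlicz sequence space is $\ell_{M_\eta}$ for some $\eta$. Indeed, choose $j$ so that all the quotients $(g(i+j)-g(i))/j$ lie in a compact subinterval of $(1,\infty)$, and interpolate $g$ linearly between the multiples of $j$.

Put $\bar M(t)=M(t)/t$ and $a'=a/(a-1)$. We need the following form of Young's inequality:
$$\theta\,\bar M(t)\,s\le M(s)+\max\{1,\theta^{a'}\}\,M(t)\qquad(s\ge0,\ t,\theta>0).\tag{2.2}$$
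To prove it, choose $t'$ with $\bar M(t')=\theta\bar M(t)$. Since $\bar M$ increases, the left side is at most $\max\{M(s),M(t')\}$. If $\theta\le1$, then $t'\le t$. If $\theta>1$, then $t'\le\theta^{1/(a-1)}t$, and so $M(t')\le\theta^{a'}M(t)$.

The next fact is essentially due to Lindenstrauss and Tzafriri.

**PROPOSITION 2.1.** *If $\eta$ is uniformly recurrent, then $F=\hat M_\eta$ is minimal.*

*Proof.* Write $M=M_\eta$ and fix $l$. Call $i$ a return if $\sigma^i\eta$ begins with $\eta_1\dots\eta_l$. For a return $i$, the functions $M_{2^{-i}}$ and $M$ agree on $[2^{-l},1]$, and both are at most $t$ on $[0,1]$. Hence $\|F_{2^{-i}}-F\|_\infty\le C2^{-l}$.

Let $N=\lim F_{\lambda_n}$. The returns have bounded gaps, so there are $\tau_n\le1$, bounded away from zero, such that each $\lambda_n\tau_n$ equals $2^{-i}$ for a return $i$. If $\tau$ is a limit point of $(\tau_n)$, then $\|N_\tau-F\|_\infty\le C2^{-l}$. As $l$ is arbitrary, $F\in E_{N,1}$. ∎

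## 3. A TEST FOR COMPLEMENTATION

In this section $M=M_\xi$ and $N=M_\eta$, where $\xi$ and $\eta$ have their terms in $[a,b]$. The usual way to complement $\ell_N$ in $\ell_M$ is to find places where $\xi$ imitates $\eta$ up to a bounded error. It is enough to do this on average, an idea that goes back to Kalton (1977).

**PROPOSITION 3.1.** *Suppose that there is a constant $C$ with the following property. For each $l$ there is a finitely supported probability measure $\mu$ on the non-negative integers, with $M(2^{-i})\le\mu(\{i\})$ on its support, such that*
$$\int 2^{\,a'|S_k(\sigma^i\xi)-S_k(\eta)|}\,d\mu(i)\le C\qquad(0\le k\le l).$$
*Then $\ell_N$ is isomorphic to a complemented subspace of $\ell_M$.*

We deduce this from a lemma that will be used again in Section 5.

**LEMMA 3.2.** *Let $T$ be an operator on $\ell_M$. Suppose that there are a constant $C$, disjoint finite sets $E_l$ $(l\ge1)$, and vectors $x_l$ and functionals $\phi_l$ supported on $E_l$, such that for $0\le k\le l$ and $z\in\ell_M$:*

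i) $\rho_M(2^{-k}x_l)\le C\,N(2^{-k})$;

ii) $2^kN(2^{-k})\,|\phi_l(z)|\le C\big(\rho_M(z\chi_{E_l})+N(2^{-k})\big)$;

iii) $|\phi_l(Tx_l)|\ge1/C$.

*Then the identity of $\ell_N$ factors through $T$. In particular, if $T$ is a projection, then its range has a complemented subspace isomorphic to $\ell_N$.*

*Proof.* For $|t|\le1$, part (i) gives $\rho_M(tx_l)\le C2^bN(|t|)+C2^{-l}$. So $Ue_l=x_l$ defines a bounded operator $U:\ell_N\to\ell_M$.

Now let $\rho_M(z)\le1$, and put $t_l=|\phi_l(z)|/(4C)$. By (ii) with $k=0$, we have $t_l\le1/2$. If $t_l\ge2^{-l}$, choose $k\le l$ with $2^{-k}\le t_l<2^{-k+1}$. Then (ii) gives $3N(2^{-k})\le\rho_M(z\chi_{E_l})$. So in all cases
$$N(t_l)\le2^b\rho_M(z\chi_{E_l})+2^{-l}.$$
Thus $Vz=(\phi_l(z))_l$ defines a bounded operator $V:\ell_M\to\ell_N$.

The diagonal entries of $VTU$ have modulus at least $1/C$. Its rows and columns tend to zero, because $\ell_N$ is reflexive. Hence there is an infinite set $J$ such that the moduli of the off-diagonal entries in $J\times J$ sum to less than $1/(2C)$. The compression of $VTU$ to $\ell_N(J)$ is invertible, and $\ell_N(J)$ is isometric to $\ell_N$. ∎

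*Proof of Proposition 3.1.* Fix $l$ and the corresponding $\mu$. For $i$ in the support of $\mu$, choose disjoint finite sets $F_i$ with
$$\mu(\{i\})\le|F_i|\,M(2^{-i})\le2\mu(\{i\}).$$
Their union $E_l$ may be taken disjoint from $E_1,\dots,E_{l-1}$. Put
$$x_l=\sum_i2^{-i}\chi_{F_i},\qquad\phi_l=\sum_i\bar M(2^{-i})\chi_{F_i},$$
so that $\phi_l(x_l)\ge1$. For $k\le l$, write $\delta_i=S_k(\sigma^i\xi)-S_k(\eta)$. Then
$$M(2^{-i-k})=2^{-\delta_i}M(2^{-i})N(2^{-k}),\qquad 2^kN(2^{-k})\bar M(2^{-i})=2^{\delta_i}\bar M(2^{-i-k}).$$
The first identity gives $\rho_M(2^{-k}x_l)\le2N(2^{-k})\int2^{-\delta_i}\,d\mu$. The two identities and (2.2) give
$$2^kN(2^{-k})|\phi_l(z)|\le\rho_M(z\chi_{E_l})+2N(2^{-k})\int\max\{2^{-\delta_i},2^{(a'-1)\delta_i}\}\,d\mu.$$
So Lemma 3.2 applies, with $T$ the identity. ∎

## 4. EVERY REFLEXIVE ORLICZ SEQUENCE SPACE IS COMPLEMENTED IN A MINIMAL ONE

We now answer the question of Lindenstrauss and Tzafriri.

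**THEOREM 4.1.** *Let $\ell_N$ be a reflexive Orlicz sequence space. There is a minimal Orlicz function $M$ such that $\ell_M$ has the same Boyd indices as $\ell_N$, and has a complemented subspace isomorphic to $\ell_N$.*

**THEOREM 4.2.** *Given $1<p\le q<\infty$, there is a minimal Orlicz function $M$ with indices $p$ and $q$ such that $\ell_M$ is not prime. If $p<q$, we may arrange that $\ell_M$ contains a complemented copy of $\ell_N$ for every Orlicz function $N$ with $p\le tN'(t)/N(t)\le q$ on $(0,1]$. In particular, it then contains a complemented copy of $\ell_r$ for every $r\in[p,q]$.*

Minimality requires every pattern to recur with bounded gaps, but it puts no bound on the gaps as the pattern grows. So we may write the compulsory repetitions into $\eta$ very sparsely, and repair the partial sums soon after each one. The resulting error is unbounded, but it has all exponential moments.

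The sequence we obtain is of Toeplitz type (Jacobs and Keane, 1969). The construction was suggested by the existence of measurable coboundaries that are not continuous coboundaries (Furstenberg, 1961).

**LEMMA 4.3.** *Let $\eta$ be an exponent sequence, and let $M_\eta$ have indices $p$ and $q$. There is a uniformly recurrent exponent sequence $\xi$ with the following properties.*

i) *The indices of $M_\xi$ lie in $[p,q]$.*

ii) *For each $\lambda>0$ there is a constant $C$ such that, for each $l$, some finite set $I$ satisfies $2^{-\min I}\le1/|I|$ and*
$$\frac1{|I|}\sum_{i\in I}2^{\lambda|S_k(\sigma^i\xi)-S_k(\eta)|}\le C\qquad(0\le k\le l).$$

*Proof.* Let the terms of $\eta$ lie in $[a,b]$, so that $a\le p\le q\le b$. Put $\epsilon=(a-1)/2$ and $K=b-a+2\epsilon$. Choose integers inductively as follows. Let $L_0=1$, let $w_n=2L_n^2$, let $Z_n\ge2^{n+1}Kw_n/\epsilon$, and let $L_{n+1}$ be a multiple of $L_n$ so large that
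$$\frac{w_n+Z_n}{L_{n+1}}\le2^{-n-1}\,2^{-nK(w_0+\dots+w_n)}.\tag{4.1}$$
The *$n$-blocks* of a word are the pieces obtained by cutting it after every $L_n$-th term.

*The construction.* We define words $W_n$ of length $w_n$, and operations $\Gamma_n$, by induction. Once $W_n$ is known, $\Gamma_n$ acts on each $(n+1)$-block of a word separately. It overwrites the first $w_n$ terms by $W_n$. It then adds the same constant to each of the next $Z_n$ terms, the constant being chosen so that the sum of the block is unchanged. Note that $\Gamma_n$ fixes any $(n+1)$-block that already begins with $W_n$.

For $0\le j<L_n$, let $z_{n,j}$ be the word of length $2L_n$ consisting of $j$ copies of $p$ followed by $\eta_1\dots\eta_{2L_n-j}$. Put
$$y_{n,j}=\Gamma_0\Gamma_1\cdots\Gamma_{n-1}z_{n,j},\qquad W_n=y_{n,0}\,y_{n,1}\cdots y_{n,L_n-1}.$$
Here $\Gamma_{n-1}$ is applied first, and $y_{0,0}=z_{0,0}$.

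We prove the following by induction on $n$.

(a) For $m<n$, every $(m+1)$-block of $W_n$ begins with $W_m$.

(b) In the formation of $y_{n,j}$, all terms stay in $[a-\epsilon,b+\epsilon]$, and the constants added by $\Gamma_m$ have modulus at most $\epsilon2^{-m-1}$.

A copy of $W_m$ written by $\Gamma_m$ is a union of $m$-blocks. By (a) for $W_m$, it is left unchanged by $\Gamma_{m-1},\dots,\Gamma_0$. This proves (a) for $W_n$.

For (b), suppose that all terms lie in $[a-\epsilon,b+\epsilon]$ just before $\Gamma_m$ is applied. The overwriting changes the sum of a block by at most $Kw_m$, so the constant added has modulus at most $Kw_m/Z_m\le\epsilon2^{-m-1}$. Afterwards, each term either lies in a copy of one of $W_m,\dots,W_{n-1}$, or differs from the corresponding term of $z_{n,j}$ by less than $\epsilon$. This proves (b).

By (a), $W_n$ begins with $W_{n-1}$. So the words $W_n$ converge to a sequence $\xi$, which is an exponent sequence by (b). Every $(m+1)$-block of $\xi$ begins with $W_m$. Hence $\xi$ is uniformly recurrent.

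*Proof of (i).* Let $[p_n,q_n]$ be the smallest closed interval containing the averages of all factors of length $L_n$ of the words $z_{r,j}$. By the definition of the indices, $\liminf p_n\ge p$ and $\limsup q_n\le q$. We claim that, for $r\ge n$, every $n$-block of $W_r$ has its average in
$$[\,p_n-\epsilon2^{-n},\ q_n+\epsilon2^{-n}\,].$$
Use induction on $r$, and consider an $n$-block of $y_{r,j}$. If it lies in a copy of $W_m$ written by $\Gamma_m$, for some $n\le m<r$, then it is an $n$-block of $W_m$ and the inductive hypothesis applies. Otherwise it misses all these copies. Then each $\Gamma_m$ with $m\ge n$ changes its average by at most $\epsilon2^{-m-1}$, while each $\Gamma_m$ with $m<n$ preserves its sum. This proves the claim.

Apart from at most $2L_n$ terms, any factor of $\xi$ is a union of $n$-blocks. So the indices of $M_\xi$ lie in the displayed interval for every $n$, and (i) follows.

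*Proof of (ii).* Let $G_m$ be the set of integers whose residue modulo $L_{m+1}$ is less than $w_m+Z_m$. The operation $\Gamma_m$ changes the partial sum $S_i$ only when $i\in G_m$, and then by at most $Kw_m$. Therefore
$$|S_i(y_{n,j})-S_i(z_{n,j})|\le Q_n(i):=K\sum_{m<n}w_m\chi_{G_m}(i).$$
The function $Q_n$ has period $L_n$. Sort the integers $i$ according to the largest $m<n$ with $i\in G_m$. By (4.1),
$$\frac1{L_n}\sum_{i=0}^{L_n-1}2^{\lambda Q_n(i)}\le1+\sum_{m\ge0}2^{-m-1}\,2^{(\lambda-m)K(w_0+\dots+w_m)}=:C_\lambda<\infty.\tag{4.2}$$

Given $l$, take $n$ with $L_n\ge l$, and take an occurrence of $W_n$ in $\xi$ that starts beyond position $L_n$. For $0\le j<L_n$, this occurrence provides a position $i_j$ such that $\sigma^{i_j}\xi$ begins with $\sigma^jy_{n,j}$. The word $\sigma^jz_{n,j}$ is an initial segment of $\eta$ of length greater than $l$. Hence
$$|S_k(\sigma^{i_j}\xi)-S_k(\eta)|\le Q_n(j)+Q_n(j+k)\qquad(0\le k\le l).$$
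By (4.2) and the Cauchy–Schwarz inequality, (ii) holds with $I=\{i_j:0\le j<L_n\}$ and $C=C_{2\lambda}$. ∎

*Proof of Theorem 4.1.* We may suppose that $N=M_\eta$, with indices $p$ and $q$. Let $\xi$ be given by Lemma 4.3, and let $M=\hat M_\xi$. This function is minimal by Proposition 2.1.

Since $M_\xi(2^{-i})\le2^{-i}$, Proposition 3.1 applies to the uniform measures on the sets $I$. So $\ell_N$ is complemented in $\ell_M$. In particular, $\ell_p$ and $\ell_q$ embed in $\ell_M$. Together with Lemma 4.3(i), this shows that the indices of $M$ are exactly $p$ and $q$. ∎

*Proof of Theorem 4.2.* Suppose first that $p<q$. Let $\eta\in\{p,q\}^{\mathbb N}$ contain every finite word in these two numbers. Then $M_\eta$ has indices $p$ and $q$; it is the universal function of Lindenstrauss and Tzafriri.

If $N$ is as in the statement, then $g(i)=-\log N(2^{-i})$ has its increments in $[p,q]$. Choosing terms one at a time, we find $\eta'\in\{p,q\}^{\mathbb N}$ with $S_k(\eta')-g(k)$ bounded, so that $\ell_N=\ell_{M_{\eta'}}$. Every initial segment of $\eta'$ occurs in $\eta$. So Proposition 3.1, with point masses, shows that $\ell_N$ is complemented in $\ell_{M_\eta}$. Now apply Theorem 4.1 to $M_\eta$.

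If $p=q$, take $\eta_i=p+1/i$. Point masses far out show that $\ell_p$ is complemented in $\ell_{M_\eta}$. These two spaces are not isomorphic, because $M_\eta(t)/t^p\to0$ as $t\to0$, while every symmetric basis of $\ell_p$ is equivalent to the unit vector basis. Theorem 4.1 gives a minimal space in which both are complemented. ∎

## 5. PATTERNS OF LOW COMPLEXITY

The first minimal functions of Lindenstrauss and Tzafriri were built by repeatedly combining two blocks. We now show that patterns of this general kind can behave quite differently from those of Section 4.

For words $u$ and $v$ of length $L$, define the pseudometric
$$d(u,v)=\min_{c\in\mathbb R}\frac1L\sum_{k=0}^{L-1}|S_k(u)-S_k(v)-c|.$$
When $L$ is understood, write $\eta[i]=\eta_{i+1}\dots\eta_{i+L}$. We have the identity
$$S_k(\sigma^{i+j}\eta)-S_k(\sigma^i\eta)=S_j(\sigma^{i+k}\eta)-S_j(\sigma^i\eta),\tag{5.1}$$
and therefore
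$$d(\eta[i],\eta[i+j])=\min_{c\in\mathbb R}\frac1L\sum_{k=i}^{i+L-1}|S_j(\sigma^k\eta)-c|.\tag{5.2}$$

**DEFINITION.** A uniformly recurrent exponent sequence $\eta$ with finitely many values is *separated* if there are an integer $R$, and a function $\beta\ge0$ with $\beta(j)/\log j\to\infty$, such that the following holds. For arbitrarily large $L$ there are at most $R$ finite intervals of non-negative integers such that

i) each factor of length $L$ equals $\eta[i]$ for some $i$ in one of the intervals;

ii) $d(\eta[i],\eta[i+j])\ge\beta(j)$ whenever $j\ge1$ and $i$, $i+j$ lie in the same interval.

Recall that $X$ is *primary* if $X=Y\oplus W$ implies that $Y$ or $W$ is isomorphic to $X$.

**THEOREM 5.1.** *Let $\eta$ be separated, and let $X=\ell_{M_\eta}$. Then every infinite dimensional complemented subspace $Y$ of $X$ has a complemented subspace isomorphic to $X$. Consequently, $Y\cong X$ if and only if $Y\cong Y\oplus Y$, and $X$ is prime if and only if it is primary.*

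To give examples, put
$$\Delta(j)=\max_iS_j(\sigma^i\eta)-\min_iS_j(\sigma^i\eta),\qquad\Delta^*(j)=\max_{s\le j}\Delta(s).$$
Then $\Delta(j)/j$ tends to the difference of the Boyd indices. If $M_\eta$ is equivalent to a power, then $\Delta$ is bounded.

**THEOREM 5.2.**

i) *Let $\eta$ be obtained from a fixed point of a primitive substitution by replacing each letter by a number in $(1,\infty)$. If $\Delta(j)$ is not $O((\log j)^c)$ for any $c$, then $\eta$ is separated.*

ii) *Given $1<p\le q<\infty$, there is a separated $\eta$ such that $M_\eta$ has indices $p$ and $q$ and is not equivalent to a power.*

The proof of Theorem 5.1 tests a projection on long sums of similar blocks. Lindenstrauss and Tzafriri (1972) used this device to rule out complemented copies of $\ell_p$. We combine it with an extremal argument that produces a complemented copy of $X$.

*Proof of Theorem 5.1.* Write $M=M_\eta$ and $\rho=\rho_M$, and let $P$ be a projection onto $Y$. By a gliding hump argument, there are vectors $x_n$ with successive finite supports such that $\rho(x_n)=1$ and $\|Px_n-x_n\|\to0$. Fix one of the lengths $L$ in the definition. No constant below depends on $L$.

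*Step 1: splitting by type.* Say that a coordinate $s$ of $x_n$ has *type* $\eta[i]$ if $2^{-i-1}<|x_n(s)|\le2^{-i}$. There are finitely many types. Let $x_n^u$ be the restriction of $x_n$ to the coordinates of type $u$. Let $\phi_n^u$ be the functional with coefficient $M(|x_n(s)|)/x_n(s)$ at these coordinates, and zero elsewhere.

If $t=|x_n(s)|$ at a coordinate of type $u$, and $0\le k<L$, then $M(2^{-k}t)$ is within a factor $2^b$ of $2^{-S_k(u)}M(t)$. With (2.2), this gives
$$\begin{aligned}\rho(2^{-k}x_n^u)&\le C\,2^{-S_k(u)}\rho(x_n^u),\\ 2^{k-S_k(u)}|\phi_n^u(z)|&\le C\big(\rho(z\chi_{\operatorname{supp}x_n})+2^{-S_k(u)}\rho(x_n^u)\big).\end{aligned}\tag{5.3}$$
The sequences $(x_n^u)_n$ and $(\phi_n^u)_n$ are bounded and disjointly supported, and hence weakly null. Passing to a subsequence, we may suppose that for all types $u$ and $v$,
$$\rho(x_n^u)\to\mu_u,\qquad\phi_n^u(Px_n^v)\to B(u,v),\qquad|\phi_n^u(Px_{n'}^v)|\le2^{-n-n'}\quad(n\ne n').$$
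We have $\sum_u\mu_u=1$. Since $\phi_n^u(x_n)=\rho(x_n^u)$, we also have $\sum_vB(u,v)=\mu_u$.

If $\mu_v=0$, then $B(u,v)=0$. So from now on we consider only types with $\mu_u>0$. Put
$$t(u,v)=|B(u,v)|/\mu_u,\qquad f_u(k)=\mu_u2^{-S_k(u)}\quad(0\le k<L).$$
Then
$$\sum_vt(u,v)\ge1.\tag{5.4}$$

*Step 2: test vectors.* Fix $u$ and $v$ with $t(u,v)>0$, and fix $k<L$. Let $J$ be a set of $\lceil1/f_u(k)\rceil$ indices, so that $1\le|J|f_u(k)\le2$. Put
$$x=2^{-k}\sum_{n\in J}x_n^v,\qquad\phi=2^{k-S_k(u)}\sum_{n\in J}\phi_n^u,\qquad E=\bigcup_{n\in J}\operatorname{supp}x_n.$$
If $\min J$ is large enough, then (5.3) and the choice of subsequence give, for $0\le i<L-k$,
$$\begin{aligned}\rho(2^{-i}x)&\le C\,\frac{f_v(k+i)}{f_u(k)},\\ 2^i\,\frac{f_u(k+i)}{f_u(k)}\,|\phi(z)|&\le C\Big(\rho(z\chi_E)+\frac{f_u(k+i)}{f_u(k)}\Big),\\ |\phi(Px)|&\ge\tfrac12\,t(u,v).\end{aligned}\tag{5.5}$$
Let $D(u,v)=\max_k\log\big(f_u(k)/f_v(k)\big)$. Use (5.5) with a maximizing $k$ and with $i=0$. Then $\|\phi\|\le C$ and $\rho(x)\le C2^{-D(u,v)}$. By (2.1) and the boundedness of $P$,
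$$t(u,v)\le C\max\{2^{-D(u,v)/a},\,2^{-D(u,v)/b}\}.\tag{5.6}$$

*Step 3: an extremal argument.* Define the *height* of $u$ to be $h(u)=L^{-1}\sum_{k<L}\log f_u(k)$, and let $h^*$ be the largest height. The function $k\mapsto D(u,v)-\log(f_u(k)/f_v(k))$ is non-negative, and it differs from $S_k(u)-S_k(v)$ by a constant. Taking its average gives
$$0\le d(u,v)\le D(u,v)-h(u)+h(v).\tag{5.7}$$

Fix $u$. In any one of the $R$ intervals, let $i_0$ minimize $d(u,\eta[i])$. The triangle inequality gives $2d(u,\eta[i])\ge\beta(|i-i_0|)$ for all other $i$ in that interval. Hence
$$\sum_v2^{-d(u,v)/(2b)}\le R\Big(1+2\sum_{j\ge1}2^{-\beta(j)/(4b)}\Big)<\infty.\tag{5.8}$$

Suppose now that $h(u)\ge h^*-K$, where $K\ge0$. By (5.7), every $v$ satisfies $D(u,v)\ge-K$ and $d(u,v)\le D(u,v)+K$. So (5.6) gives $t(u,v)\le C_K2^{-d(u,v)/b}$. By (5.4) and (5.8),
$$1\le\max_vt(u,v)^{1/2}\,\sum_vt(u,v)^{1/2}\le C_K'\max_vt(u,v)^{1/2}.$$
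Thus $t(u,v)$ is bounded below for some $v$. For this $v$, (5.6) bounds $D(u,v)$ from above, and then (5.7) bounds $h^*-h(v)$ from above. The bounds depend on $K$, but not on $L$.

Start from a type $u_0$ of height $h^*$, and repeat this argument $R$ times. We obtain types $u_0,\dots,u_R$, and a constant $K$ independent of $L$, with
$$t(u_r,u_{r+1})\ge1/K,\qquad f_{u_r}\le2^Kf_{u_{r+1}},\qquad h(u_r)\ge h^*-K.$$
Two of these types, say $u_r$ and $u_s$ with $r<s$, equal $\eta[i]$ and $\eta[i']$ with $i$ and $i'$ in the same interval. By (5.7), $d(u_r,u_s)\le(R+1)K$. Since $\beta(j)\to\infty$, we have $|i-i'|\le j_0$, where $j_0$ is independent of $L$.

By (5.1), $|S_k(u_r)-S_k(u_s)|\le(b-a)j_0$ for all $k<L$. So $\log(f_{u_s}/f_{u_r})$ has bounded oscillation, and its average is at most $K$. It follows that
$$f_{u_{r+1}}\le2^{RK}f_{u_s}\le Cf_{u_r}.$$
We have therefore found types $u=u_r$ and $v=u_{r+1}$ with
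$$t(u,v)\ge1/K,\qquad f_v\le Cf_u.\tag{5.9}$$

*Step 4: conclusion.* Given $l$, choose $L$ so large that every factor of length $L-1$ contains $\eta_1\dots\eta_l$. Take $u$ and $v$ as in (5.9). Choose $k$ with $k+l<L$ such that $\sigma^ku$ begins with $\eta_1\dots\eta_l$. Then
$$f_u(k+i)/f_u(k)=M(2^{-i})\qquad(0\le i\le l).$$
By (5.5) and (5.9), the vector $x$ and functional $\phi$ of Step 2 satisfy (i), (ii) and (iii) of Lemma 3.2, with $N=M$ and $T=P$. The constant does not depend on $l$, and the set $E$ may be taken as far out as we wish. So $Y$ has a complemented subspace isomorphic to $X$.

The remaining assertions follow from Pełczyński's decomposition method. Since $X\cong X\oplus X$, we have $Y\cong Y\oplus X$. Write $X=Y\oplus W$. If $Y\cong Y\oplus Y$, then $X\cong Y\oplus Y\oplus W\cong Y\oplus X\cong Y$; the converse is clear. If $X$ is primary, then either $Y\cong X$, or $W\cong X$ and again $X\cong Y\oplus X\cong Y$. Finally, a prime space is primary. ∎

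For Theorem 5.2, recall that $\eta$ is *linearly recurrent* if there is an integer $K$ such that, for every $j$, each factor of length $j$ occurs in each factor of length $Kj$.

**LEMMA 5.3.** *Let $\eta$ be non-constant and linearly recurrent. Suppose that for some integer $\kappa\ge2$ we have $\Delta^*(\kappa j)\ge2\Delta^*(j)$ for all large $j$. Then $\eta$ is separated.*

*Proof.* Let $j$ be large. Since $\Delta$ is subadditive, $\Delta^*(\kappa j)\le\kappa\Delta(j)+\Delta^*(j)$. Hence
$$\Delta(j)\ge\Delta^*(j)/\kappa\ge c_1j^\theta$$
for some $c_1,\theta>0$. Fix $r$ with $2^r\ge4\kappa$, and put $s=\lfloor j/\kappa^r\rfloor$. Then $\Delta^*(s)\le2^{-r}\Delta^*(j)\le\Delta(j)/4$.

Let $F(k)=S_j(\sigma^k\eta)$. By (5.1), $F$ changes by at most $\Delta(j)/4$ when $k$ changes by at most $s$. Also, $F$ attains both its maximum and its minimum among any $Kj$ consecutive integers. So for each real $c$, any $(K+1)j$ consecutive integers include $s$ integers at which $|F(k)-c|\ge\Delta(j)/4$. If $L\ge(K+1)j$, then (5.2) gives
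$$d(\eta[i],\eta[i+j])\ge\frac{s\,\Delta(j)}{8(K+1)j}\ge c_2j^\theta.$$

Take $L$ to be a multiple of $K+1$. Every factor of length $L$ is $\eta[i]$ for some $0\le i<KL$. Divide this range into $K(K+1)$ intervals of length $L/(K+1)$. Let $\beta(j)=c_2j^\theta$ for large $j$, and $\beta(j)=0$ otherwise. ∎

*Proof of Theorem 5.2.* (i) A fixed point of a primitive substitution is linearly recurrent (Durand, Host and Skau, 1999), and therefore so is $\eta$. We estimate $\Delta^*$ in the standard way (compare Adamczewski (2003)).

Let $\zeta$ be the substitution and $\Lambda$ its Perron eigenvalue, and let $r=\lim S_k(\eta)/k$. Put
$$e_n=\max_\alpha\big|\,S(\zeta^n\alpha)-r\,|\zeta^n\alpha|\,\big|,$$
where $\alpha$ runs over the letters. This is the norm of the $n$-th power of the substitution matrix applied to a fixed vector. By the Jordan form, either $e_n$ is eventually zero, or $e_n\asymp n^\nu\lambda^n$ for some $\nu\ge0$ and $\lambda>0$.

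A factor of length at most $\Lambda^n$ is a concatenation of words $\zeta^m\alpha$ with $m\le n+C$, using boundedly many for each $m$. Also, $rj$ lies between the least and the greatest sum of a factor of length $j$, and $|\zeta^n\alpha|\le C\Lambda^n$. Hence
$$\Delta^*(\Lambda^n)\le C\sum_{m\le n+C}e_m,\qquad e_n\le\Delta^*(C\Lambda^n).$$
The hypothesis now forces $\lambda>1$. Then $\Delta^*(j)\asymp(\log j)^\nu j^\theta$ with $\theta=\log\lambda/\log\Lambda>0$, and Lemma 5.3 applies.

(ii) Take $1<a<b$ with $a+b=p+q$, and integers $r_n\ge3$. Define words by $A_0=a$, $B_0=b$ and
$$A_{n+1}=B_nA_n^{r_n},\qquad B_{n+1}=B_n^{r_n}A_n.$$
Let $\eta=\lim B_n$. It is uniformly recurrent. For each $n$ it is a concatenation of copies of $A_n$ and $B_n$, which in this proof we call $n$-blocks.

Let $L_n$ be the common length of $A_n$ and $B_n$, and let $\delta_n=S(B_n)-S(A_n)$. Then
$$L_{n+1}=(r_n+1)L_n,\qquad\delta_{n+1}=(r_n-1)\delta_n,\qquad S(A_n)+S(B_n)=(p+q)L_n.$$
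The indices of $M_\eta$ are the limits of $S(A_n)/L_n$ and $S(B_n)/L_n$. Also $\Delta(L_n)\ge\delta_n\to\infty$, so $M_\eta$ is not equivalent to a power.

If $p=q$, take $r_n=3$. Then $\Delta(4^n)\ge2^n(b-a)$, and part (i) applies.

If $p<q$, take $r_n=(n+n_0)^2$, and put
$$\Pi=\prod_{n\ge0}\frac{r_n-1}{r_n+1},\qquad b-a=\frac{q-p}{\Pi}.$$
Choose $n_0\ge2$ so large that $\Pi\ge1/2$ and $a>1$. The indices are then $p$ and $q$, and
$$(b-a)L_n/2\le\delta_n\le(b-a)L_n.$$

Let $L_m\le j<L_{m+1}$. There are two cases.

- If $j\le r_mL_m$, then each $(m+1)$-block has two factors of length $j$ whose sums differ by $\delta_m$. In $A_{m+1}$, take the initial one and its translate by $L_m$. In $B_{m+1}$, take the final one and its translate by $-L_m$.
- If $j>r_mL_m$, then the initial segments of length $j$ of $A_{m+1}$ and $B_{m+1}$ have sums differing by at least $\delta_{m+1}-(b-a)L_m\ge\delta_m$. Both segments occur in each $(m+2)$-block.

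The function $F(k)=S_j(\sigma^k\eta)$ changes by at most $b-a$ at each step. So in either case, for every real $c$, the block in question has at least $L_m/8$ positions at which $|F(k)-c|\ge\delta_m/4$.

Now take $L=2L_n$ and $j\le L_n/2$. Either $m\le n-2$, or $m=n-1$ and the first case holds. Any $L$ consecutive positions contain a whole $n$-block. So (5.2) gives
$$d(\eta[i],\eta[i+j])\ge\frac{\delta_mL_m}{64L_{m+2}}\ge\frac{c_1\,j}{(r_m+1)^2(r_{m+1}+1)}\ge c_2\sqrt j,$$
where the last step uses $j\ge5^m$.

Each factor of length $L$ lies in three consecutive $n$-blocks and starts in the first of them. There are at most eight such triples. Choose one occurrence of each, and cut its $L_n$ starting positions into two halves. This shows that $\eta$ is separated, with $R=16$. ∎

## 6. ADDITIONAL COMMENTS

Theorems 4.2 and 5.2 show that the Boyd indices cannot distinguish the two kinds of behavior. For each pair $1<p<q<\infty$, one minimal space with these indices contains complemented copies of all the spaces $\ell_r$ with $p\le r\le q$. Another contains a complemented copy of itself inside every infinite dimensional complemented subspace.

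We have not proved that the spaces of Theorem 5.1 are prime. What is missing is that $Y\oplus X\cong X$ for every complemented subspace $Y$. Pełczyński's argument would give this if the infinite repetition $P\oplus P\oplus\cdots$ were bounded on $\ell_M(\mathbb N\times\mathbb N)$, but that does not follow from the boundedness of $P$. Androulakis and Schlumprecht (2003) describe a similar Schroeder–Bernstein obstacle for Schlumprecht's space.

We end with two questions.

i) Is the space associated with the substitution $a\mapsto baaa$, $b\mapsto bbba$ prime?

ii) Does the first assertion of Theorem 5.1 hold for primitive substitutions for which $\Delta$ is unbounded, but is bounded by a power of the logarithm?
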